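\documentclass[pra,aps,twocolumn]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Exact stability diagram of the polar state of a normal spin-$1$ Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a uniform, non-condensed spin-$1$ Bose gas in the $m_F=0$ state is linearly unstable. We solve the time-dependent Hartree-Fock problem at all wavelengths, with no moment closure or single-mode approximation. Without collisions, the unstable quadratic Zeeman shifts $q$ form one interval, whose ends we find exactly. For $-c_0/3<c_2<c_0$ and $c_2\neq0$, the upper end is $q=(c_0-c_2)n_0$ at every temperature above condensation. It is set by inverse Landau damping of spin waves, and for $^{87}$Rb it is about fifty times the earlier threshold. An arbitrarily weak antiferromagnetic interaction destabilizes the gas at zero field, contrary to the estimate that $c_2\gtrsim c_0/3$ is needed. For any spin-conserving collision operator with relaxation gap $\nu$, we show that oscillating modes grow no faster than $|c_2|n_0-\nu/2$. For $\nu\ge2|c_2|n_0$ a static criterion is necessary and sufficient for instability, and this threshold in $\nu$ is sharp.
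\end{abstract}
\maketitle

\section{Introduction}

A spin-$1$ gas can mix its magnetic sublevels coherently even when it has no condensate. This raises two questions about the simplest initial state, in which every atom has $m_F=0$. For which interactions and fields is this polar state unstable? How does the answer change when the atoms collide? The questions are timely because coherent spin mixing has been observed in thermal clouds of $^{23}$Na \cite{pechkis} and $^{87}$Rb \cite{he}.

Spin waves in non-degenerate gases go back to Bashkin and to Lhuillier and Lalo\"e \cite{bashkin}. The spin-$1$ gas has a spin-independent coupling $c_0$, a spin-dependent coupling $c_2$, and a quadratic Zeeman shift $q$ \cite{ho}. Its kinetic equation was derived by Endo and Nikuni \cite{endo} and by Natu and Mueller \cite{natu}. The latter wrote down the dispersion relation of the polar state at density $n_0$. They analyzed it by a long-wavelength expansion and by a closure that keeps only densities and currents. For $c_2<0$ they found an instability at $q<4|c_2|n_0$, with no lower limit on $q$. For $c_2>0$ and $q=0$ they estimated that an instability requires $c_2\gtrsim c_0/3$. The theory used for the later experiments \cite{pechkis,he} assumes that spin and motion factorize, which in a uniform gas retains only the wave vector $k=0$.

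These approximations omit the atoms that move in resonance with a spin wave. We show that those atoms fix both ends of the unstable region. Our main result is that, for $-c_0/3<c_2<c_0$ and $c_2\ne0$, the collisionless gas is unstable if and only if
\begin{equation}\label{main}
q_{\min}<q<(c_0-c_2)n_0 ,
\end{equation}
with $q_{\min}$ given by an explicit maximization in one variable. This holds for the Bose distribution at any temperature above condensation. For the Maxwell distribution we find the unstable interval for all $c_0>0$ and $c_2\neq0$.

In Sec.~II we reduce the linear problem to a statement about a disk in the complex plane. Section~III treats the collisionless gas, and Sec.~IV adds collisions. Throughout, ``unstable'' means that some mode grows exponentially, and ``stable'' means that none does.

Landau damping of transverse spin waves is well known for two-component gases \cite{oktel,ragan}. Our method of following roots across the real frequency axis is that of Nyquist and Penrose \cite{penrose}. Growth by inverse Landau damping is familiar from plasmas and from neutrino flavor waves \cite{flavor}. What we add is the solution of the stability problem in the presence of the spin-$1$ process $0+0\to(+1)+(-1)$.

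\section{Basic Setup}

\subsection{Kinetic equations}

We set $\hbar=k_B=1$ and assume $c_0>0$, $c_2\neq0$. In the Cartesian spin basis, $(S_\mu)_{ab}=-i\epsilon_{\mu ab}$, the one-body density matrix obeys $i\partial_t\rho=[p^2/2m+\mathbf V,\rho]$. The Hartree-Fock potential of Refs.~\cite{endo,natu} becomes
\begin{equation}\label{V}
\mathbf V=(c_0+c_2)(\mathbf 1\,\mathrm{Tr}\,\mathbf n+\mathbf n)-2c_2\mathbf n^{T}+qS_z^2 ,
\end{equation}
where $\mathbf n(\vec r)=\rho(\vec r,\vec r)$. The Boltzmann equation of those works is the gradient expansion of this equation of motion.

In the polar state only $\rho_{zz}$ is nonzero. Its momentum distribution $f_p$ is either a Bose distribution with $\mu<0$ or a Maxwell distribution, at temperature $T$. We define
\begin{gather}
g=(c_0+c_2)n_0,\qquad J=2c_2n_0,\nonumber\\
\Omega=(c_0-c_2)n_0-q,\qquad \Delta=g-\Omega=q+J .
\end{gather}
Here $\Omega=V_{zz}-V_{xx}$ is the potential energy released when an atom leaves $m_F=0$. The range $-c_0/3<c_2<c_0$ is the range $|J|<g$. For all other couplings $|J|\ge|g|$.

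Perturbations within the $xy$ block stream freely, so they vanish in a growing mode. Let $\xi_p=[(\vec p+\vec k)^2-p^2]/2m$. A growing mode of $\delta\rho_{zz}$, proportional to $e^{i\vec k\cdot\vec r-i\omega t}$, would then require
\begin{equation}
1=2c_0\int\!\frac{d^3p}{(2\pi)^3}\frac{(f_p-f_{p+k})\,\xi_p}{\omega^2-\xi_p^2}.
\end{equation}
The numerator is nonnegative. For $\im\omega>0$ the right side is therefore nonreal or negative, and there is no such mode.

This leaves the $xz$ coherences and an identical $yz$ copy. Write $\langle \vec p+\vec k|\delta\rho_{xz}|\vec p\rangle\propto f_p\,a(\vec p)$ and $\langle-\vec p|\delta\rho_{zx}|-\vec p-\vec k\rangle\propto f_p\,b(\vec p)$. We use the inner product $\langle a,b\rangle=n_0^{-1}\int f_p\,a^*b\,d^3p/(2\pi)^3$. With $A=\langle1,a\rangle=\delta n_{xz}/n_0$ and $B=\langle1,b\rangle=\delta n_{zx}/n_0$, linearization gives
\begin{align}
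i\partial_ta&=(\xi_p-\Omega-iL)a+gA-JB,\nonumber\\
i\partial_tb&=-(\xi_p-\Omega+iL)b-gB+JA.\label{lin}
\end{align}
It is convenient to write
\begin{equation}
\xi_p=\epsilon_k+wu,\quad w=k\sqrt{T/m},\quad \epsilon_k=\frac{w^2}{2T},
\end{equation}
where $u$ is the momentum along $\vec k$ in units of $\sqrt{mT}$.

We have added a collision operator $L$, which vanishes in the collisionless gas. It models spin-independent collisions, which relax currents but conserve every element of $\mathbf n$. We take $L$ to be real, self-adjoint and isotropic, with
\begin{equation}\label{gap}
L1=0,\qquad \langle\eta,L\eta\rangle\ge\nu\|\eta\|^2\quad\text{if }\langle1,\eta\rangle=0 ,
\end{equation}
for some $\nu\ge0$. It may be a collision frequency of at most polynomial growth in $p$ plus a bounded operator. Collision terms containing $c_2$ are omitted.

\subsection{Qualitative features}

For $\gamma=\im\omega>0$, the operator $M=\omega+\Omega-\xi_p+iL$ has imaginary part at least $\gamma$ and is invertible. Define
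\begin{equation}
G(\omega)=\frac1{\langle1,M^{-1}1\rangle},
\end{equation}
which has positive imaginary part. Let $G_+=G(\omega)$ and $G_-=G(-\omega^*)$. Eliminating $a$ and $b$ from Eq.~(\ref{lin}) gives $(G_+-g)A+JB=0$ and $(G_-^*-g)B+JA=0$. The growing modes are thus the roots of
\begin{equation}\label{D}
D(\omega)=(G_+-g)(G_--g)^*-J^2
\end{equation}
in the upper half plane. For $L=0$ and to first order in the recoil, this is Eq.~(6) of Ref.~\cite{natu}.

Equation (\ref{D}) has a geometric meaning. At a root, $G_+$ and $G_-$ lie on one ray from the point $g$:
\begin{equation}\label{ray}
G_\pm=g+r_\pm e^{i\alpha},\quad r_+r_-=J^2,\quad0<\alpha<\pi .
\end{equation}
They are inverse points with respect to the disk $|G-g|<|J|$.

On the imaginary axis $D(i\gamma)=|G(i\gamma)-g|^2-J^2$, which is positive at large $\gamma$. A purely growing mode therefore exists whenever
\begin{equation}\label{static}
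|G(0)-g|<|J| .
\end{equation}
We call this the static criterion.

At $k=0$ we have $G=\omega+\Omega$ for every $L$, so that
\begin{equation}\label{k0}
\omega^2=\omega_0^2\equiv\Delta^2-J^2=q(q+4c_2n_0).
\end{equation}
This is the known uniform mode \cite{natu,pechkis}. It grows for $g-|J|<\Omega<g+|J|$.

\subsection{Response of a thermal gas}

Let $\phi(u)$ be the normalized distribution of $u$, and $\theta=\int u^2\phi\,du$. For the Maxwell gas $\phi\propto e^{-u^2/2}$ and $\theta=1$. For the Bose gas $\phi\propto-\ln(1-e^{\mu/T-u^2/2})$. In both cases $\phi$ decreases strictly with $|u|$, and $\phi\,e^{u^2/2}$ does not increase with $|u|$. When $L=0$,
\begin{equation}\label{Gh}
G(\omega)=w\,h\!\left(\frac{\omega+\Omega-\epsilon_k}{w}\right),\quad
\frac1{h(z)}=\int\frac{\phi(u)\,du}{z-u}.
\end{equation}
The function $1/h$ is bounded, continuous and nonzero in the closed upper half plane. There $h=z-\theta/z+O(|z|^{-3})$ at large $|z|$, and $h(-z^*)=-h(z)^*$. On the real axis
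\begin{equation}
1/h=R-i\pi\phi,\qquad \im h=\pi\phi|h|^2,
\end{equation}
where $R$ is the principal value of the integral.

The moment closure of Ref.~\cite{natu}, Eq.~(8) there, is obtained by dropping $\epsilon_k$ and replacing $h$ with $z-1/z$. This replaces the thermal distribution by two beams at $u=\pm1$, and discards $\im h$. We need three properties of the true $h$.

(P1) \textit{$\re h(z)$ has the sign of $\re z$.} For $z=x+iy$,
\begin{equation}\label{sign}
\re\frac1{h}=\int_0^\infty\frac{s\,[\phi(x-s)-\phi(x+s)]}{s^2+y^2}\,ds ,
\end{equation}
and the bracket has the sign of $x$.

(P2) \textit{$R/\phi$ increases strictly from $0$ to $\infty$ on $x>0$.} Substituting $u=xs$ gives
\begin{equation}
\frac{R(x)}{\phi(x)}=2\int_0^\infty\left[\frac{\phi(xs)}{\phi(x)}-1\right]\frac{ds}{1-s^2}.
\end{equation}
The integrand increases with $x$ if $\kappa(u)=-u\phi'/\phi$ increases with $u>0$. For the Maxwell gas $\kappa=u^2$. For the Bose gas put $t=e^{\mu/T-u^2/2}$ and $\ell(t)=-t^{-1}\ln(1-t)$, an increasing function of $t$. Then
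\begin{equation}
\kappa=\frac{u^2}{u^2/2-\mu/T}\,\frac{\ell(1-t)}{\ell(t)},
\end{equation}
and both factors increase with $u$. The limits follow from $R(0)=0$ and $R\simeq1/x$ at large $x$.

(P3) \textit{For the Maxwell gas, $\im h(x)$ decreases strictly with $|x|$.} Integration by parts gives the standard relation $h'=h(z-h)$. Hence $(\im h)'=-Y\,\im h$ on the real axis, with $Y=2\re h-x$. At any zero of $Y$ the same relation gives $Y'=2|h|^2-1$. Now $1/h=-i\int_0^\infty e^{izt-t^2/2}dt$, so $|h|^2\ge2/\pi$ and $Y'>0$ at every zero. Thus $x=0$ is the only zero, and $Y>0$ for $x>0$.

\section{Spin waves in the collisionless gas}

In this section $L=0$. We treat $|J|<g$ for both distributions, and $|J|\ge|g|$ for the Maxwell distribution. We first exhibit two kinds of growing mode, and then show that they account for the whole unstable region.

\subsection{Purely growing modes}

We have $G(0)=wh(x_0)$ with $x_0=(\Omega-\epsilon_k)/w$. Equivalently, $\Omega=E(x_0,w)$, where
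\begin{equation}
E(x,w)=wx+\frac{w^2}{2T}.
\end{equation}
The static criterion therefore holds for some $k>0$ exactly when $\Omega$ lies in the image $E(\mathcal S)$ of the set
\begin{equation}
\mathcal S=\{(x,w):\ w>0,\ |wh(x)-g|<|J|\}.
\end{equation}
Dividing by $|h|$ and squaring, the inequality becomes $w_-(x)<w<w_+(x)$, with
\begin{equation}\label{wpm}
w_\pm=gR\pm\sqrt{J^2R^2-(g^2-J^2)\pi^2\phi^2}.
\end{equation}

For $|J|<g$, (P2) shows that $w_\pm$ are real, distinct and positive exactly when $x>x_c$. Here $x_c$ is the unique positive solution of
\begin{equation}\label{xc}
\frac{R(x_c)}{\pi\phi(x_c)}=\frac{\sqrt{g^2-J^2}}{|J|}.
\end{equation}
For $|J|>|g|$, the set $\mathcal S$ is $0<w<w_+(x)$ with $x$ arbitrary. For $|J|=g$ it is $0<w<2gR(x)$ with $x>0$.

In every case $\mathcal S$ is open and connected, so $E(\mathcal S)$ is an open interval. It is bounded because $w_+\le(|g|+|J|)/|h|$. It contains $(g-|J|,g+|J|)$ because $G(0)\to\Omega$ as $k\to0$. Define
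\begin{align}
\Omega_{\max}&=\sup_{\mathcal S}E=\sup_x\left[xw_+(x)+\frac{w_+(x)^2}{2T}\right],\label{Omax}\\
\Omega_{\min}&=\min\{0,\ \inf_{\mathcal S}E\},\label{Omin}
\end{align}
where $x$ runs over the values that occur in $\mathcal S$.

For $|J|\ge|g|$ we have $g-|J|\le0$, and $E(\mathcal S)$ is all of $(\Omega_{\min},\Omega_{\max})$. For $|J|<g$ we have $E>0$ on $\mathcal S$, so $\Omega_{\min}=0$. In that case we have so far shown instability for $g-|J|<\Omega<\Omega_{\max}$.

\subsection{Growing spin waves}

Next take $0<\Omega\le g-|J|$, so that $\Delta\ge|J|$ and $\omega_0\ge0$ is real. A wave of real frequency $\omega>0$ resonates with atoms at
\begin{equation}
u=x_\pm=x_0\pm\omega/w .
\end{equation}
Atoms at $x_+$ absorb the wave as they leave $m_F=0$. Atoms at $x_-$ emit it as they leave, a process that the pair coupling $J$ makes possible. For $\Omega>0$ the emitters lie nearer the center of the distribution, and at small $k$ they are exponentially more numerous. We now show that they always make the wave grow.

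Suppose first that $\Delta>|J|$. Take the rectangle $|\re\omega-\omega_0|\le\delta$, $0\le\im\omega\le\delta$, with $0<\delta<\min(\omega_0,\Delta-\omega_0)$. Since $h(z)-z$ is bounded, $D\to\omega_0^2-\omega^2$ uniformly on it as $k\to0$. For small $k$, therefore, $\re D>0$ on the left side, $\re D<0$ on the right side, and $\im D<0$ on the top. On the bottom,
\begin{align}
\im D={}&[\Delta-\omega+o(1)]\,\im G_-\nonumber\\
&-[\Delta+\omega+o(1)]\,\im G_+ .\label{imD}
\end{align}
Recall that $\im G_\pm=\pi w\phi(x_\pm)|h(x_\pm)|^2$. Here $|h(x_-)|$ is bounded below, $|h(x_+)|=O(1/w)$, and $\phi\,e^{u^2/2}$ does not increase with $|u|$. It follows that
\begin{equation}\label{ratio}
\frac{\im G_-}{\im G_+}\ge\text{const}\times w^2\exp\frac{2\omega(\Omega-\epsilon_k)}{w^2}\to\infty .
\end{equation}
Hence $\im D>0$ on the bottom.

The Poincar\'e-Miranda theorem \cite{kulpa} states that two continuous functions on a rectangle have a common zero if each takes opposite signs on its own pair of opposite sides. So $D$ has a root in the rectangle. The root is not on the bottom, and therefore it grows.

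The case $\Delta=|J|$ includes the antiferromagnetic gas at $q=0$. Put $\omega=w\zeta$ and $\beta=1/2T+\theta/\Omega$. For bounded $\zeta$ we have $G(\omega)=\Omega+w\zeta-\beta w^2+O(w^3)$, so
\begin{equation}
D/w^2\to2\Delta\beta-\zeta^2 .
\end{equation}
Take a small fixed rectangle about $\zeta=\sqrt{2\Delta\beta}$. Equation (\ref{imD}) still holds, and the ratio (\ref{ratio}) still diverges. The same argument gives a growing root.

\textit{Resonant field.}--- At one field the emitters sit at the center of the distribution, and the growth is linear in $k$. The condition is $\Omega=\omega_0$, or
\begin{equation}\label{qres}
q=\frac{(c_0-c_2)^2n_0}{2(c_0+c_2)} .
\end{equation}
Put $\omega=\omega_0+w\zeta$ with $\im\zeta>0$, and use $g(\Delta-\omega_0)=J^2$. Then $D/w\to(J^2/g)h(\zeta)-g\zeta$ locally uniformly. The limit vanishes at $\zeta=iy$, where
\begin{equation}
\int\frac{y^2\phi(u)\,du}{y^2+u^2}=\frac{J^2}{g^2}.
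\end{equation}
This has one positive solution for $|J|<g$. By Hurwitz's theorem there is a mode with $\gamma=yw+o(w)$. For a Maxwell gas with $|J|\ll g$, $y\simeq\sqrt{2/\pi}\,J^2/g^2$.

\subsection{Absence of other instabilities}

It remains to prove stability for $\Omega\le\Omega_{\min}$ and for $\Omega\ge\Omega_{\max}$. The mode at $k=0$ does not grow there, by Eq.~(\ref{k0}).

At large $k$ there are no roots, since $|G|\ge w\inf|h|>|g|+|J|$. Also $|D|\to\infty$ as $|\omega|\to\infty$, locally uniformly in $k>0$. As $k$ decreases, a root can therefore enter the upper half plane only through the real axis. So it suffices to exclude real roots for all $k>0$. Since $D(-\omega)=D(\omega)^*$ on that axis, we may take $\omega\ge0$.

At a real root Eq.~(\ref{ray}) holds with $G_\pm=wh(x_\pm)$. Inserting it into $-\im(1/G_\pm)=\pi\phi(x_\pm)/w$ gives
\begin{equation}
\frac{w\sin\alpha}{\pi\phi(x_\pm)}=r_\pm+\frac{g^2}{r_\pm}+2g\cos\alpha .
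\end{equation}
Subtracting the two equations and using $r_+r_-=J^2$, we obtain the key identity
\begin{equation}\label{key}
\frac{w\sin\alpha}{\pi}\left[\frac1{\phi(x_+)}-\frac1{\phi(x_-)}\right]=(r_+-r_-)\left(1-\frac{g^2}{J^2}\right).
\end{equation}
For $\omega>0$ the left side has the sign of $x_0$.

\textit{The case $|J|<g$.}--- The closed disk lies in $\re G>0$. Let $\omega>0$, and suppose $x_0\le0$. Then Eq.~(\ref{key}) gives $r_-\le r_+$, so $G_-$ is in the closed disk. But $x_-<0$, which contradicts (P1). Hence $x_0>0$, and Eq.~(\ref{key}) places $G_+$ in the disk. If instead $\omega=0$, then $G_+$ is on the circle, and (P1) again gives $x_0>0$. In both cases $(x_+,w)$ lies in the closure of $\mathcal S$, and
\begin{equation}
0<\Omega=E(x_0,w)\le E(x_+,w)\le\Omega_{\max}.
\end{equation}

\textit{The case $|J|\ge|g|$.}--- Here no root with $\omega>0$ is possible. If $x_0=0$, then $\im G_+=\im G_-$, which forces $G_+=G_-$; but their real parts have opposite signs by (P1). If $x_0\ne0$ and $|J|=|g|$, only the right side of Eq.~(\ref{key}) vanishes. If $x_0\neq0$ and $|J|>|g|$, the point with the larger $|x|$ has the larger $r$. It then has the larger $\im h$, which contradicts (P3). So a real root has $\omega=0$, and $\Omega$ lies in the closure of $E(\mathcal S)$.

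In both cases the gas is stable for $\Omega$ outside $[\Omega_{\min},\Omega_{\max}]$. A root in the open upper half plane persists under a small change of $\Omega$, by Rouch\'e's theorem. The unstable set is thus open, and the two end points are stable as well.

\subsection{Summary of results}

We have proved that \textit{the collisionless polar gas is unstable if and only if}
\begin{equation}\label{result}
\Omega_{\min}<(c_0-c_2)n_0-q<\Omega_{\max},
\end{equation}
with the limits (\ref{Omax}) and (\ref{Omin}). The consequences are as follows.

\begin{enumerate}
\item For $-c_0/3<c_2<c_0$ we have $\Omega_{\min}=0$. This gives Eq.~(\ref{main}), with $q_{\min}=(c_0-c_2)n_0-\Omega_{\max}$. The upper threshold does not depend on temperature or degeneracy. For $^{87}$Rb, where $|c_2|/c_0\approx0.005$, it is about $50$ times $4|c_2|n_0$.

\item At $q=0$ the Maxwell gas is unstable for every nonzero $c_2<c_0$, and the Bose gas is unstable for every nonzero $c_2$ in $(-c_0/3,c_0)$. For $c_2>0$ this is the case $\Delta=|J|$ above. For $c_2<0$ we have $\Omega=g+|J|$, and $\Omega_{\max}>g+|J|$ because $xR>1$ at large $x$. There is no threshold at $c_2=c_0/3$.

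\item The instability at negative $q$ ends at a finite field. As $J\to0$, Eq.~(\ref{xc}) gives $x_c^2\simeq2\ln(g/|J|)$. For $x>x_c$ the bracket in Eq.~(\ref{Omax}) is $g+g(\theta+g/2T)/x^2+O(x^{-4})+O(J)$. Thus
\begin{equation}
q_{\min}\simeq-\frac{g\,(\theta+g/2T)}{2\ln(g/|J|)} .
\end{equation}
For non-degenerate $^{87}$Rb this leading term is about $-0.1\,c_0n_0$.
\end{enumerate}

Every step remains valid if the recoil terms, those containing $1/2T$, are deleted. The differences from Ref.~\cite{natu} therefore come from the closure and not from quantum recoil.

\section{Collisions}

We now ask which of these instabilities survive collisions. We first keep $L$ general, and then specialize to a relaxation time.

\subsection{General collision operator}

Let $\psi=G\,M^{-1}1$. Then $\langle1,\psi\rangle=1$, so $\psi=1+\eta$ with $\eta$ orthogonal to $1$, and $G=\langle\psi,M\psi\rangle$. Equation (\ref{gap}) gives
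\begin{equation}\label{imG}
\im G\ge\gamma+(\gamma+\nu)\|\eta\|^2 .
\end{equation}
The operator $M$ is symmetric under the bilinear form $(a,b)=\langle a^*,b\rangle$. Evaluating $(\psi_2,[M_1-M_2]\psi_1)$ for two frequencies gives
\begin{equation}\label{diff}
G(\omega_1)-G(\omega_2)=(\omega_1-\omega_2)\,[1+(\eta_2,\eta_1)] .
\end{equation}

At a growing root, $r_\pm\ge\im G_\pm\ge\gamma$. Hence \textit{every mode has $\gamma\le|J|$}. By Eq.~(\ref{k0}) this rate is attained at $k=0$, $q=-2c_2n_0$, however frequent the collisions are.

Now suppose $\re\omega\ne0$, and let $\sigma=\|\eta_+\|\,\|\eta_-\|$. Equations (\ref{ray}) and (\ref{diff}) give
\begin{equation}
1+(\eta_-,\eta_+)=\frac{r_+-r_-}{2\re\omega}\,e^{i\alpha}.
\end{equation}
The right side lies on a line whose distance from the point $1$ is $\sin\alpha$. Therefore $\sigma\ge\sin\alpha$. Using Eq.~(\ref{imG}) and the Cauchy-Schwarz inequality,
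\begin{align}
|J|\sin\alpha&=\sqrt{\im G_+\,\im G_-}\ge\gamma+(\gamma+\nu)\sigma\nonumber\\
&\ge(2\gamma+\nu)\sin\alpha .
\end{align}
Thus \textit{every oscillating, growing mode satisfies}
\begin{equation}\label{bound}
\gamma\le\tfrac12(|J|-\nu)=|c_2|n_0-\tfrac12\nu .
\end{equation}

For $\nu\ge|J|$ only purely growing modes remain, and we can count them. Let $Q$ project onto the functions orthogonal to $1$. Eliminating $\eta$ gives
\begin{equation}
G=\omega+\Omega-\epsilon_k-w^2\langle u,(QMQ)^{-1}u\rangle,
\end{equation}
which is analytic for $\im\omega>-\nu$. Write $G(i\gamma)-g=re^{i\alpha}$. Equation (\ref{diff}) gives $G'=1+(\eta,\eta)$, and so $dr/d\gamma\ge\sin\alpha-\|\eta\|^2$. Wherever $r\le|J|\le\nu$, Eq.~(\ref{imG}) gives $\nu\sin\alpha\ge\gamma+\nu\|\eta\|^2$. There $dr/d\gamma\ge\gamma/\nu>0$. So $r$ takes the value $|J|$ at one $\gamma>0$ if $r(0)<|J|$, and at none otherwise.

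We conclude that \textit{for $\nu\ge2|c_2|n_0$ the coherences at wave vector $k$ are unstable if and only if the static criterion (\ref{static}) holds}. The growing frequency is then unique and purely imaginary. This holds for both distributions and all couplings.

\subsection{Relaxation-time model}

Take the conserving relaxation model $L=\nu Q$, as in Ref.~\cite{nikuni}. Then
\begin{equation}\label{bgk}
G(\omega)=w\,h\!\left(\frac{\omega+\Omega-\epsilon_k+i\nu}{w}\right)-i\nu .
\end{equation}

\textit{Weak collisions.}--- Let $\nu>0$ and $\Delta>|J|$. Near $\pm\omega_0$ the function $G$ is analytic, with
\begin{equation}
G=\omega+\Omega-\epsilon_k-\frac{\theta w^2}{\omega+\Omega+i\nu}+O(w^4).
\end{equation}
The simple root at $\omega_0$ acquires an imaginary part which, to order $w^2$, is
\begin{align}
\gamma&=\frac{\theta w^2\nu}{2\omega_0}\left[\frac{\Delta-\omega_0}{N_-}-\frac{\Delta+\omega_0}{N_+}\right]\nonumber\\
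&=\frac{\theta w^2\nu\,[J^2-\nu^2-(\Omega-\Delta)^2]}{N_+N_-},
\end{align}
where $N_\pm=(\Omega\pm\omega_0)^2+\nu^2$. Long waves therefore grow in the window
\begin{equation}\label{window}
[2q-(c_0-3c_2)n_0]^2<J^2-\nu^2 .
\end{equation}
For $g>2|J|$ the center of the window satisfies $\Delta>|J|$. An oscillating instability then exists for every $\nu<|J|$, so the threshold $\nu=2|c_2|n_0$ is sharp. The center passes through $q=0$ at $c_2=c_0/3$. The value identified in Ref.~\cite{natu} thus marks a resonance rather than an onset.

\textit{Strong collisions.}--- Consider a Maxwell gas with $|J|<g$ and $\nu\ge|J|$. Since $h-z$ decays at infinity,
\begin{equation}
z-h(z)=\frac1\pi\int\frac{\im h(t)\,dt}{z-t}.
\end{equation}
By (P3) and the argument of Eq.~(\ref{sign}), $\re h\le\re z$ when $\re z\ge0$. Together with (P1) this gives $\re G(0)\le\max(\Omega,0)$. For $\Omega\le g-|J|$ the static criterion then fails at every $k$. Just above this value of $\Omega$ the uniform mode grows. The upper threshold is therefore exactly
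\begin{equation}
q=\max(0,-4c_2n_0).
\end{equation}
So the single-mode threshold is correct for $\nu\ge|J|$, although it fails in the collisionless gas.

On the other side of the uniform instability, put $\Delta=-\lambda|J|$ with $\lambda>1$. Let $J\to0$ at fixed $g$, $\nu$ and $T$. Away from $w=0$ the point $G(0)$ stays a finite distance from $g$, since $\im G(0)>0$ and $|G(0)|\to\infty$ at large $w$. Near $w=0$,
\begin{equation}
G(0)-g\simeq\lambda|J|-Kw^2,\qquad K=\frac1{2T}+\frac1{g+i\nu}.
\end{equation}
The least distance from $g$ is $\lambda|J|\,|\im K|/|K|$. In this limit the gas is unstable for $\lambda<|K|/|\im K|$ and stable for larger $\lambda$. For $g,\nu\ll T$ the critical value is $\sqrt{1+g^2/\nu^2}$.

\subsection{Experimental estimates}

We estimate $\nu$ by the spin-current relaxation rate $(32/3)a_s^2n_0\sqrt{\pi T/m}$ of a Boltzmann gas \cite{nikuni}, where $c_0=4\pi a_s/m$. With $\Lambda_T=\sqrt{2\pi/mT}$,
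\begin{equation}
\frac{\nu}{|J|}\approx\frac{4\sqrt2}{3}\,\frac{a_s}{\Lambda_T}\,\frac{c_0}{|c_2|},
\end{equation}
which does not depend on density.

For $^{87}$Rb at $1\,\mu$K ($a_s\approx5.3$ nm, $c_0/|c_2|\approx200$) the ratio is about $10$. The static criterion applies, and the largest growth rate is still $2|c_2|n_0$. The relaxation-time simulations of Ref.~\cite{natu} suggested that collisions preempt this instability. Collisions that conserve the spin densities cannot do so in a uniform gas. This is in line with the long-lived spin mixing observed in Ref.~\cite{he}.

For $^{23}$Na at $1\,\mu$K ($a_s\approx2.8$ nm, $c_0/c_2\approx29$) the ratio is about $0.4$, and the window (\ref{window}) is open. Growth in this window is slow, however. Spin-changing collisions, which we omitted, act at a rate of order $\nu J^2/g^2$ and can compete with it unless $\nu\ll|J|$. A quantitative prediction for sodium will need the full collision integral of Ref.~\cite{endo}.

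\section{Summary and Outlook}

We have obtained a necessary and sufficient condition for the linear instability of the collisionless polar gas. Resonant atoms extend the unstable range up to $q=(c_0-c_2)n_0$, cut it off at negative $q$, and remove the antiferromagnetic threshold. Spin-conserving collisions eliminate all oscillating instabilities once $\nu\ge2|c_2|n_0$, but they never remove the uniform one.

Two cases of the uniform linear problem remain open. For $0<\nu<2|c_2|n_0$ we have the bound (\ref{bound}) and the window (\ref{window}), but not the full boundary. For couplings outside $-c_0/3<c_2<c_0$, our proof of collisionless stability covers only the Maxwell distribution. We have also not treated traps or nonlinear saturation. A cold gas in a box potential, with $q$ tuned near Eq.~(\ref{qres}), would be the natural setting in which to look for the growing spin waves.

\end{document}
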